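\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A pendulum and a piston in a heat-conducting gas]{Long-time behavior of a pendulum and a free piston in a 1D viscous heat-conducting gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of a plate that is held at the ambient temperature and moves in a 1D viscous heat-conducting ideal gas filling the line. Kinetic simulations of a plate on a spring, and theorems on free point masses in a barotropic fluid, both point to the power law $t^{-3/2}$. We prove that this law fails for the Navier--Stokes--Fourier equations, even for arbitrarily small data. The displacement of a pendulum and the velocity of a free piston have an asymptotic expansion, with explicit coefficients, in the powers $t^{-5/4},t^{-21/16},t^{-85/64},\dots$, whose exponents accumulate at $-4/3$. A pendulum released in a gas at rest follows the law $t^{-3/2}$ for a long time, then crosses its equilibrium and returns to it like $t^{-21/16}$. The proof rests on the structure of the reflection and transmission coefficients in the Laplace variable.
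\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Power laws for a solid in an unbounded fluid}
A solid in an unbounded fluid typically comes to rest at an algebraic rate, because the disturbance it has created keeps acting on it. In one space dimension the rate is known for several models. Liu~\cite{Liu78} obtained the bound $O(t^{-3/2})$ for the velocity of a free piston in an inviscid gas. V\'azquez and Zuazua~\cite{VZ03} found the rate $t^{-1/2}$ in a viscous Burgers fluid. For small solutions of the barotropic Navier--Stokes equations, Koike proved the bound $O(t^{-3/2})$~\cite{K1}, characterized the data for which it is attained~\cite{K2}, and extended both results to several point particles~\cite{K3}.

These models have no temperature. A piston in a viscous heat-conducting gas has been studied in a bounded container; see Feireisl, M\'acha, Ne\v{c}asov\'a and Tucsnak~\cite{FMNT18}. For an unbounded heat-conducting gas without a moving solid, pointwise estimates are due to Liu and Zeng~\cite{LZ97} on the line and to Li, Tang and Wang~\cite{LTW23} on the half-line.

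\subsection{The pendulum problem and the role of heat conduction}
Attach a plate to a spring, displace it, and release it in a gas at rest. How fast does it return? For a collisionless gas this question was studied by Caprino, Cavallaro and Marchioro~\cite{CCM07}. For a collisional gas, Tsuji and Aoki~\cite{TA13,TA14} solved the BGK equation numerically, with the plate kept at the ambient temperature, and observed that the displacement decays like $t^{-3/2}$. The kinetic problem remains open; the recent work~\cite{CDL26} on the Boltzmann equation concerns a bounded column of gas.

In~\cite[Section~1.3]{K1}, Koike names the explanation of this observation as the motivation for his work, and suggests that the long-time behavior should be accessible through the equations of fluid dynamics. His theorems, however, involve neither a spring nor heat conduction. The fluid equations associated with the BGK model are the Navier--Stokes--Fourier equations of an ideal gas. To our knowledge, no decay rate is known for these equations on the line, either for a pendulum or for a free piston.

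We solve this problem for small data, and the answer is not $t^{-3/2}$. The generic rate is $t^{-5/4}$, both for the displacement of the pendulum and for the velocity of the free piston. For the initial data of Tsuji and Aoki the coefficient of $t^{-5/4}$ vanishes, and the true rate is $t^{-21/16}$. For these data we also prove that the law $t^{-3/2}$ holds, with an explicit constant, on a long intermediate interval of time. The two final rates are the first terms of an infinite expansion, all of whose coefficients we compute.

Our starting point is the main idea of~\cite{K3}, which builds on the Laplace transform method of Liu and Yu~\cite{LY11}. When the waves scattered by the solid satisfy no simple differential equation, one keeps the whole scattering coefficient as a multiplier in the Laplace variable $s$ and treats it as a convolution in time. The gain of decay is then read off from its regularity and its order of vanishing at $s=0$. In~\cite{K3} the multipliers come from repeated reflections and are holomorphic in $s$. Here they come from the conversion of heat into sound at the plate, and they are holomorphic only in $\sqrt{s}$. Sorting them by their order in $\sqrt s$ isolates a single slowly decaying signal. We show that this signal and the outgoing sound waves satisfy a closed system, up to small errors, and we solve that system asymptotically.

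Three other ingredients have known sources. The cancellation for a quadratic term that crosses another wave family is a Laplace-variable form of an argument of Liu and Zeng~\cite{LZ97}. Burgers' equation with the distance as the evolution variable is classical in nonlinear acoustics~\cite{Bl64}. Infinite hierarchies of algebraic tails, with different exponents and without a boundary, were found by van Baalen, Popovi\'c and Wayne~\cite{BPW08} and by Koike~\cite{K4}.

We formulate the problem next. Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them.

\subsection{Motion of an isothermal plate: Formulation}
We use the Lagrangian mass coordinate $x\in\R_*=\R\setminus\{0\}$, with the plate at $x=0$. Let $v$, $u$ and $\theta$ be the specific volume, the velocity and the temperature. The units are chosen so that the ambient state is $(v,u,\theta)=(1,0,1)$ and the pressure is $\theta/v$. The specific heats are $c_v=1/(\gamma-1)$ and $c_p=c_v+1$, where $\gamma>1$. The viscosity $\tilde\mu(\theta)$ and the heat conductivity $\tilde\kappa(\theta)$ are smooth positive functions.

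The plate has mass $m>0$, displacement $h(t)$ and velocity $V=h'$. The spring constant is $k\geq0$; we speak of a \emph{pendulum} if $k>0$ and of a \emph{free piston} if $k=0$. In terms of the excess stress
\[
S=1-\frac{\theta}{v}+\tilde\mu(\theta)\frac{u_x}{v},
\]
the equations are
\begin{equation}\label{eq:NSF}
\begin{dcases}
v_t=u_x,\quad u_t=S_x,\quad c_v\theta_t=(S-1)u_x+\Bigl(\tilde\kappa(\theta)\frac{\theta_x}{v}\Bigr)_x, & x\in\R_*,\ t>0,\\
u(0_\pm,t)=V(t),\quad \theta(0_\pm,t)=1, & t>0,\\
mh''(t)+kh(t)=S(0_+,t)-S(0_-,t), & t>0,\\
(v,u,\theta,h,V)|_{t=0}=(v_0,u_0,\theta_0,h_0,V_0).
\end{dcases}
\end{equation}
When $k=0$ we may take $h_0=0$. A solution is called \emph{strong} if, on every bounded time interval,
\[
v-1\in H^1_tH^1_x,\qquad u,\ \theta-1\in H^1_tL^2_x\cap L^2_tH^2_x,\qquad h\in H^2_t,
\]
with $x$ ranging over $\R_*$, and $v$ and $\theta$ have positive lower bounds.

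\section{Main theorems}\label{sec:main}

\subsection{Preliminaries}
Set $\mu=\tilde\mu(1)$, $\kappa=\tilde\kappa(1)$, and
\[
c=\sqrt\gamma,\qquad \chi=\frac{\kappa}{c_p},\qquad \nu=\frac{\mu+(\gamma-1)\chi}{2c^3},\qquad \beta=\frac{\gamma+1}{4c^2}.
\]
These are the speed of sound, the thermal diffusivity, and the coefficients of attenuation and of nonlinearity of sound. To treat both kinds of plate together, we put
\[
Y(t)=kh(t)\quad\text{if }k>0,\qquad Y(t)=2cV(t)\quad\text{if }k=0.
\]
The sound waves leaving to the right and to the left will turn out to have the strengths
\begin{equation}\label{eq:M}
M_\pm=
\begin{dcases}
\mp h_0-\int_0^\infty (v_0(\pm x)-1)\,dx & (k>0),\\
-\frac12\int_\R(v_0-1)\,dx\pm\frac1{2c}\Bigl(\int_\R u_0\,dx+mV_0\Bigr) & (k=0).
\end{dcases}
\end{equation}
We write $r_\pm=\beta M_\pm/\nu$.

The exponents of the expansion are built from
\[
\alpha_n=\frac{1-4^{-n}}{3}\quad(n\ge1),\qquad\text{so that}\quad \alpha_1=\frac14,\quad\alpha_2=\frac5{16},\quad \alpha_{n+1}=\frac{1+\alpha_n}{4}.
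\]
To define the coefficients, let $0\le\alpha<1$ and $r\in\R$, and put
\begin{gather*}
P_\alpha(z)=\frac1{\sqrt{4\pi}}\int_0^\infty e^{-(z-y)^2/4}y^{-\alpha}\,dy,\qquad \Phi_r=1+(e^r-1)P_0,\\
\mathcal E(r)=\int_\R\bigl((\log\Phi_r)'\bigr)^2dz,\qquad
\mathcal D_\alpha(r)=-2e^r\int_\R(\log\Phi_r)''\,\frac{P_\alpha}{\Phi_r}\,dz,\\
\Lambda_n=\frac{(\gamma-1)\,\alpha_n\,\Gamma(\frac12-\alpha_n)}{\sqrt\pi\,(4\chi\nu^2)^{\alpha_n}}>0.
\end{gather*}
Then define $A_n^\pm$ recursively by
\begin{equation}\label{eq:A}
A_1^\pm=\frac{\nu^2\Lambda_1}{\beta^2}\,\mathcal E(r_\pm),\qquad
A_{n+1}^\pm=\frac{\nu\Lambda_{n+1}}{c\beta\alpha_n}\,\mathcal D_{\alpha_n}(r_\pm)\,\tilde A_n^\pm,
\end{equation}
where $\tilde A_n^\pm=A_n^\pm$ if $k>0$, and $\tilde A_n^\pm=(A_n^++A_n^-)/2$ if $k=0$.

Finally, write $T=t+1$ and $\br x=1+|x|$. For a speed $\zeta\in\{0,c,-c\}$, let
\[
d_\zeta(x,t)=\sqrt T+|x-\zeta t|,\qquad \psi_\zeta(x,t)=(T+|x|)^{-1/2}d_\zeta(x,t)^{-1/2},\qquad \Psi=d_c^{-1}+\psi_0.
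\]

\subsection{Pointwise estimates and the asymptotic motion of the plate}
The first theorem provides the solution and an upper bound.

\begin{thm}\label{thm:1}
There exist $\delta_0,C>0$ with the following property. Suppose that $u_0(0_\pm)=V_0$, $\theta_0(0_\pm)=1$, and
\[
\delta\coloneqq\|\br x^4(v_0-1,u_0,\theta_0-1)\|_{H^1(\R_*)}+|h_0|+|V_0|\le\delta_0.
\]
Then \eqref{eq:NSF} has a unique global strong solution, and for $x\in\R_*$ and $t\ge0$,
\[
|(v-1,u,\theta-1)(x,t)|\le C\delta\,\Psi(|x|,t),\qquad |Y(t)|\le C\delta(t+1)^{-5/4}.
\]
\end{thm}

The second theorem is our main result. The number $\delta_0$ does not depend on $n$.

\begin{thm}\label{thm:2}
Under the assumptions of Theorem~\ref{thm:1}, for every $n\geq1$,
\[
Y(t)=\sum_{l=1}^n(A_l^+-A_l^-)\,t^{-1-\alpha_l}+O(t^{-1-\alpha_{n+1}})\qquad(t\to\infty).
\]
\end{thm}

It gives the exact rate whenever $M_+\ne M_-$.

\begin{cor}\label{cor:1}
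Let $a_*=\Lambda_1/\sqrt{8\pi}$ and $b_*=8a_*\Lambda_2\mathcal D_{1/4}'(0)/c$. Both constants are positive. Under the assumptions of Theorem~\ref{thm:1}, with $\delta_0$ small enough, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $M_+^2\ne M_-^2$, then $\displaystyle\lim_{t\to\infty}t^{5/4}Y(t)=a_*(M_+^2-M_-^2)(1+O(\delta^2))\neq0$.
\item If $M_+=-M_-\neq0$, then $\displaystyle\lim_{t\to\infty}t^{21/16}Y(t)=b_*M_+^3(1+O(\delta^2))\ne0$.
\item If $M_+=M_-$, then $Y(t)=O(t^{-4/3+\epsilon})$ for every $\epsilon>0$.
\end{enumerate}
\end{cor}

Case (iii) contains the mirror-symmetric data, for which $Y\equiv0$. The data of Tsuji and Aoki belong to case (ii), and for them we can also describe the intermediate regime.

\begin{cor}\label{cor:2}
Let $k>0$, $(v_0,u_0,\theta_0,V_0)=(1,0,1,0)$, and $0<|h_0|\le\delta_0$. Then
\begin{equation}\label{eq:transient}
\Bigl|kh(t)-(\gamma-1)\sqrt{\chi/\pi}\;h_0\,t^{-3/2}\Bigr|\le C\bigl(|h_0|t^{-2}+h_0^2t^{-5/4}\bigr)\qquad(t\ge1),
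\end{equation}
with $C$ independent of $h_0$, whereas
\begin{equation}\label{eq:final}
\lim_{t\to\infty}t^{21/16}\,kh(t)=-b_*h_0^3\,(1+O(h_0^2))\neq 0.
\end{equation}
\end{cor}

\subsection{Discussion}

\subsubsection{Origin of the exponents}
Here is the heuristic picture behind the proof. A sound wave that has travelled a distance $y$ still carries energy of order $y^{-1/2}$. The energy it loses stays in the gas as heat, with density of order $y^{-3/2}$. At time $t$ the plate is absorbing the heat deposited at $y\sim\sqrt t$, so the gas contracts at the rate $t^{-5/4}$. This pulls the plate toward the stronger wave.

The contraction also radiates sound, which forms a tail behind the wave. A tail $t^{-1-\alpha}$ changes the energy of the wave by $y^{-(1+\alpha)/2}$, and hence the rate of contraction by $t^{-1-(1+\alpha)/4}$. This is the recursion for $\alpha_n$.

\subsubsection{Comparison with the law $t^{-3/2}$}
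For the free piston, $M_+^2\neq M_-^2$ means that the excess volume and the total momentum are both nonzero. This is the condition under which the barotropic rate $t^{-3/2}$ is attained~\cite{K2}. With heat conduction, the same condition gives the slower rate $t^{-5/4}$.

For the pendulum, \eqref{eq:transient} proves the law $t^{-3/2}$ in the range $1\ll t\ll h_0^{-4}$, in agreement with the simulations~\cite{TA13,TA14}. This law is a linear effect of the thermal boundary layer. The limit \eqref{eq:final} has the opposite sign, so the plate crosses its equilibrium after that range. The two leading terms have equal size at $t\sim|h_0|^{-32/3}$, so the final regime is likely to be hard to reach numerically.

\section{Proofs}\label{sec:proofs}
The proof has four steps.
\begin{enumerate}[label=(\roman*)]
\item We solve the linearized problem in the Laplace variable (Sections~\ref{sec:red} and~\ref{sec:lap}).
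\item We turn the formulas into pointwise estimates and construct the solution (Sections~\ref{sec:ker} and~\ref{sec:ex}).
\item We estimate the signals that reach the plate (Section~\ref{sec:sig}).
\item We derive and solve a closed system for the slowest signal (Sections~\ref{sec:bur} and~\ref{sec:end}).
\end{enumerate}

We write $f\lesssim g$ for $f\le Cg$, and $f\lessapprox g$ for $f\le Cg\log^C(2+|x|+|t|)$. We shall often use
\[
(T+|x|)^{1/2}\lesssim d_\zeta\lesssim T+|x|,\qquad (T+|x|)^{-1}\lesssim\psi_\zeta\lesssim d_\zeta^{-1}.
\]
Derivatives will be measured by the weight $\Psi_*=T^{-1/2}(d_c^{-1}+d_0^{-1})$, which satisfies $\Psi^2\lesssim\Psi_*\lesssim(T+|x|)^{-1}$.

\subsection{Reduction to a linear problem}\label{sec:red}
For $x>0$, set
\[
U_\pm=(\tau_\pm,u_\pm,\vartheta_\pm)(x,t)=(v-1,\pm u,\theta-1)(\pm x,t).
\]
Both triples satisfy the same equations on the half-line, and we omit the sign when it plays no role. With $q=Su+\tilde\kappa(\theta)\theta_x/v$, the equations of the gas become
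\begin{equation}\label{eq:L1}
\begin{gathered}
\tau_t=u_x,\qquad u_t=S_x,\qquad (c_v\vartheta+J)_t+u_x=q_x,\\
S=\tau-\vartheta+\mu u_x+F,\qquad q=\kappa\vartheta_x+H,
\end{gathered}
\end{equation}
where $N=(F,H,J)$ equals
\begin{equation}\label{eq:N}
N(U)=\Bigl(-\tau S+(\tilde\mu(\theta)-\mu)u_x,\quad Su+\Bigl(\frac{\tilde\kappa(\theta)}{v}-\kappa\Bigr)\vartheta_x,\quad \frac{u^2}2\Bigr).
\end{equation}
We regard \eqref{eq:L1} as a linear system with a given source $N$, zero initial data, and the boundary conditions
\begin{equation}\label{eq:L2}
\vartheta_\pm=0,\qquad u_\pm=\pm V+\ell_\pm,\qquad mV'+kh=S_+-S_-+\ell_0\qquad(x=0).
\end{equation}

Let $[f](x,t)$ be the $L^2$ norm of $f$ on the square $(x,x+1)\times(t,t+1)$. On the same square, define
\[
\|U\|_{x,t}=\|\tau\|_{H^1_tH^1_x}+\|(u,\vartheta)\|_{H^1_tL^2_x\cap L^2_tH^2_x},\qquad
\|N\|'_{x,t}=\|(F,H)\|_{L^2_tH^1_x}+\|J\|_{H^1_tL^2_x}.
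\]
The first norm controls $U$ in $L^\infty_tH^1_x$, and $H^1_x$ is an algebra. Hence, for small $U$ and $U'$,
\begin{equation}\label{eq:Lip}
\|N(U)-N(U')\|'_{x,t}\lesssim(\|U\|_{x,t}+\|U'\|_{x,t})\|U-U'\|_{x,t}.
\end{equation}

We now convert the initial data into sources. Let $\rho(t)$ be smooth, equal to $1$ near $t=0$ and to $0$ for $t\ge1$. Let $e^{t\Delta}$ be the Dirichlet heat semigroup on $x>0$. On each side put
\begin{gather*}
u^*=\rho\,\bigl\{u_0(0)e^{-x}+e^{t\Delta}(u_0-u_0(0)e^{-x})\bigr\},\qquad
\bar u=u^*-\rho'\Bigl(\int_x^\infty\tau_0\,dy-\int_0^1u^*\,dt\Bigr),\\
\bar\tau=\tau_0+\int_0^t\bar u_x\,d\sigma,\qquad \bar\vartheta=\rho\,e^{t\Delta}\vartheta_0,\qquad \bar h=\rho\,(h_0+tV_0).
\end{gather*}
These functions take the initial data and vanish for $t\ge1$. The weighted energy estimate for the heat equation and Hardy's inequality show that $\br x^3\bar U$ is $O(\delta)$ in the norms defining strong solutions.

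A direct substitution shows that $(U,h)$ solves \eqref{eq:NSF} if and only if $(U-\bar U,h-\bar h)$ solves \eqref{eq:L1} and \eqref{eq:L2} with zero initial data and $N=N(U)+\bar N$, where
\begin{gather*}
\bar N=\Bigl(\bar\tau-\bar\vartheta+\mu\bar u_x+\int_x^\infty\bar u_t\,dy,\quad \kappa\bar\vartheta_x-\bar u+\int_x^\infty\Bigl(c_v\bar\vartheta+\frac{\bar u^2}2\Bigr)_t dy,\quad-\frac{\bar u^2}2\Bigr),\\
\ell_\pm=\pm\bar h'-\bar u_\pm(0,\cdot),\qquad \ell_0=-m\bar h''-k\bar h-\int_0^\infty(\bar u_+-\bar u_-)_t\,dx.
\end{gather*}
We extend the sources by zero to $t<0$. Since $J$ and $\ell_\pm$ vanish at $t=0$, this preserves their regularity. The functions $\bar N$ and $\ell=(\ell_+,\ell_-,\ell_0)$ are supported in $0\le t\le1$, and
\[
\|\bar N\|'_{x,t}\lesssim\delta\Psi^2,\qquad \|\ell\|\coloneqq\|(\ell_+,\ell_-)\|_{H^1(\R)}+\|\ell_0\|_{L^2(\R)}\lesssim\delta.
\]
Moreover,
\begin{equation}\label{eq:ellint}
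\int\ell_\pm\,dt=\mp h_0-\int_0^\infty\tau_{0\pm}\,dx,\qquad\text{and}\qquad \int\ell_0\,dt=mV_0+\int_\R u_0\,dx\quad\text{if }k=0.
\end{equation}

Up to and including Proposition~\ref{prop:lin}, we study the linear problem with arbitrary sources of this kind, normalized by
\begin{equation}\label{eq:data}
\|N\|'_{x,t}\le\Psi(x,t)^2,\qquad\|\ell\|\le1.
\end{equation}
Note that $\Psi^2\in L^2(\R_+^2)$.

\subsection{The solution in the Laplace variable}\label{sec:lap}
A hat denotes the Laplace transform in time. Away from $s=0$ we need no explicit formula.

\begin{lem}\label{lem:high}
For $\Re s\geq0$ and $s\neq0$, the transformed problem has a unique solution with $\hat u,\hat\vartheta\in H^2$. For each $s_1>0$, the map
\[
(\hat F,\hat H,s\hat J,s\hat\ell_\pm,\hat\ell_0)\mapsto(\hat u,\hat\vartheta,s\hat u,s\hat\vartheta,s\hat\tau,s\hat V)
\]
from $H^1\times H^1\times L^2\times\mathbb C^3$ to $H^2\times H^2\times L^2\times L^2\times H^1\times\mathbb C$ is bounded uniformly for $|s|\ge s_1$, and so is each of its $s$-derivatives. The bounds persist if $dx$ is replaced by $e^{2\epsilon\varrho(x)}dx$, where $\epsilon=\epsilon(s_1)>0$ and $\varrho$ is any bounded $1$-Lipschitz function with $\varrho(0)=0$.
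\end{lem}

\begin{proof}
Eliminate $\hat\tau=\hat u_x/s$ and $\hat h=\hat V/s$, and subtract $\hat\ell_\pm e^{-x}$ from $\hat u_\pm$. We obtain a variational problem for $X=(\hat u_\pm,\hat\vartheta_\pm)\in H^1$ with $\hat u_\pm(0)=\pm\hat V$ and $\hat\vartheta_\pm(0)=0$. Summing over both sides, put $\|X\|_0^2=\|\hat u\|_2^2+c_v\|\hat\vartheta\|_2^2+m|\hat V|^2$. The sesquilinear form has the diagonal
\[
\mathfrak a(X,X)=s\|X\|_0^2+\frac ks|\hat V|^2+\Bigl(\mu+\frac1s\Bigr)\|\hat u_x\|_2^2+\kappa\|\hat\vartheta_x\|_2^2+2i\Im(\hat u_x,\hat\vartheta).
\]
Its real part controls $\|X_x\|_2^2$. Using $|\hat V|^2\lesssim\|\hat u\|_2\|\hat u_x\|_2$ and Young's inequality, we get
\[
|s|\|X\|_0^2+\|X_x\|_2^2\le C(s_1)|\mathfrak a(X,X)|.
\]
The data define a functional that is bounded with respect to $\|\cdot\|_0$. The Lax--Milgram theorem therefore gives a unique solution and bounds $|s|\|X\|_0+|s|^{1/2}\|X_x\|_2$. The equations then bound $X_{xx}$, since $|\mu+1/s|\ge\mu$.

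The argument allows arbitrary $L^2$ right-hand sides in the momentum and energy equations. So it applies inductively to the equations differentiated in $s$. The weighted bounds follow in the same way from
\[
\mathfrak a(X,e^{2\epsilon\varrho}X)=\mathfrak a(e^{\epsilon\varrho}X,e^{\epsilon\varrho}X)+O(\epsilon)\|e^{\epsilon\varrho}X\|_{H^1}^2.\qedhere
\]
\end{proof}

Near $s=0$ we diagonalize the system. From now on, $\cO(s^{n/2})$ denotes a scalar or matrix of the form $s^{n/2}A(\sqrt s)$, where $A$ is \emph{holomorphic} near $0$ and independent of $x$.

\begin{lem}\label{lem:modes}
There is $s_0>0$ such that the following holds for $\Re s\ge0$ and $0<|s|\le s_0$. There are functions
\[
\lambda_1=\frac sc-\nu s^2+\cO(s^3),\qquad \lambda_2=\sqrt{s/\chi}\,(1+\cO(s)),
\]
with $\lambda_1$ holomorphic in $s$, $\Re\lambda_1\gtrsim\Re s+|s|^2$ and $\Re\lambda_2\gtrsim|s|^{1/2}$. There is an invertible change of unknowns to $\hat Z=(\hat Z_1,\dots,\hat Z_4)$, of the form
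\begin{equation}\label{eq:modes}
\begin{aligned}
\hat u&=\hat Z_1+\hat Z_2+\sqrt{\chi s}\,(\hat Z_4-\hat Z_3)+\cO(s)\hat Z, &\quad \hat S&=c(\hat Z_2-\hat Z_1)+\cO(s)\hat Z,\\
\hat\vartheta&=\frac c{c_p}(\hat Z_1-\hat Z_2)+\hat Z_3+\hat Z_4+\cO(s)\hat Z, & \hat q&=c_p\sqrt{\chi s}\,(\hat Z_4-\hat Z_3)+\cO(s)\hat Z,
\end{aligned}
\end{equation}
which turns \eqref{eq:L1} into
\begin{equation}\label{eq:Z}
\begin{aligned}
(\partial_x+\lambda_1)\hat Z_1&=-\frac s{2c^2}\Bigl(\hat F+(\gamma-1)\Bigl(\hat J+\frac{\hat H}c\Bigr)\Bigr)+\cO(s^2)\hat N,\\
(\partial_x-\lambda_1)\hat Z_2&=\cO(s)\hat N,\\
(\partial_x+\lambda_2)\hat Z_3&=-\hat H/(2\kappa)+\cO(\sqrt s)\hat N,\\
(\partial_x-\lambda_2)\hat Z_4&=-\hat H/(2\kappa)+\cO(\sqrt s)\hat N.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We have $\hat\tau=(\hat S+\hat\vartheta-\hat F)/(1+\mu s)$. Hence the column vectors $a=(\hat S,\hat\vartheta)$ and $b=(\hat u,\hat q)$ satisfy
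\[
a_x=D\bigl(b-(0,\hat H)\bigr),\qquad b_x=s(Ba+n),
\]
where
\[
D=\begin{pmatrix}s&0\\0&1/\kappa\end{pmatrix},\quad
B=\frac1{1+\mu s}\begin{pmatrix}1&1\\1&1+c_v(1+\mu s)\end{pmatrix},\quad
n=\begin{pmatrix}0\\ \hat J\end{pmatrix}-\frac{\hat F}{1+\mu s}\begin{pmatrix}1\\1\end{pmatrix}.
\]
At $s=0$ the matrix $DB$ has the simple eigenvalues $0$ and $1/\chi$. Its eigenvalues, which we call $\lambda_1^2/s$ and $\lambda_2^2/s$, and its eigenvectors $e_1,e_2$ are therefore holomorphic near $0$. The expansions of $\lambda_1$ and $\lambda_2$, and with them the lower bounds, follow from
\[
\operatorname{tr}DB=\frac1\chi+\Bigl(1-\frac\mu\kappa\Bigr)s+O(s^2),\qquad \det DB=\frac{c_vs}{\kappa(1+\mu s)}.
\]

At $s=0$ we take $e_1=(1,-1/c_p)$ and $e_2=(0,1)$, so that $Be_1=(1/\gamma,0)$ and $Be_2=(1,c_p)$. Let $a_l$ be the coordinates of $a$ in the basis $(e_l)$. Let $b_l$, $n_l$, $H_l$ be those of $b$, $n$, $(0,\hat H)$ in the basis $(Be_l)$. Then
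\[
(\partial_x\pm\lambda_l)\Bigl(a_l\mp\frac{\lambda_l}sb_l\Bigr)=\mp\lambda_ln_l-\frac{\lambda_l^2}sH_l.
\]
Up to $\cO(s)\hat N$, we have $n_1=-\hat F-(\gamma-1)\hat J$, $H_1=-(\gamma-1)\hat H$ and $H_2=\hat H/c_p$. It remains to define $\hat Z$ by
\[
a_1=c(\hat Z_2-\hat Z_1),\quad b_1=\frac{cs}{\lambda_1}(\hat Z_1+\hat Z_2),\quad a_2=\hat Z_3+\hat Z_4,\quad b_2=\frac s{\lambda_2}(\hat Z_4-\hat Z_3).\qedhere
\]
\end{proof}

Since $\hat Z\in L^2$, the components $\hat Z_2$ and $\hat Z_4$ are obtained by integrating \eqref{eq:Z} from $x=\infty$. The components $\hat Z_1$ and $\hat Z_3$ are obtained by integrating from $x=0$. To find their boundary values, we introduce three signals on each side:
\[
\hat g=\hat Z_1(0),\qquad \hat I=\hat Z_2(0),\qquad \hat\jmath=-2\sqrt{\chi s}\,\hat Z_4(0).
\]
The last two are given by the source:
\begin{equation}\label{eq:Ij}
\hat I=\int_0^\infty e^{-\lambda_1y}\cO(s)\hat N\,dy,\qquad
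\hat\jmath=\int_0^\infty e^{-\lambda_2y}\Bigl(-\frac{\sqrt{s/\chi}}{c_p}\hat H+\cO(s)\hat N\Bigr)dy.
\end{equation}
Use $\hat\vartheta(0)=0$ to eliminate $\hat Z_3(0)$ from \eqref{eq:modes}. This gives
\begin{equation}\label{eq:g}
\begin{aligned}
\hat g&=(1+\cO(\sqrt s))\hat u(0)+\cO(1)\hat I+(1+\cO(\sqrt s))\hat\jmath,\\
\hat S(0)&=-c\,\mathsf z(s)\hat u(0)+\cO(1)\hat I-c(1+\cO(\sqrt s))\hat\jmath,
\end{aligned}
\end{equation}
where $\mathsf z(s)=1-(c/c_p)\sqrt{\chi s}+\cO(s)$. Newton's law becomes
\begin{equation}\label{eq:plate}
\Bigl(ms+2c\,\mathsf z+\frac ks\Bigr)\hat V=\hat\ell_0-c\,\mathsf z\,(\hat\ell_+-\hat\ell_-)+\cO(1)(\hat I_+-\hat I_-)-c(1+\cO(\sqrt s))(\hat\jmath_+-\hat\jmath_-).
\end{equation}
After decreasing $s_0$, we see that $\hat Y$ is the right-hand side of \eqref{eq:plate} multiplied by $1+\cO(s)$ if $k>0$, and by $1+\cO(\sqrt s)$ if $k=0$. Let $\equiv$ denote equality up to terms $\cO(1)\hat\ell$, $\cO(1)\hat I_\pm$ and $\cO(\sqrt s)\hat\jmath_\pm$. Then
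\begin{equation}\label{eq:feedback}
\hat Y\equiv-c(\hat\jmath_+-\hat\jmath_-),\qquad
\hat g_\pm\equiv\begin{cases}\hat\jmath_\pm&(k>0),\\ (\hat\jmath_++\hat\jmath_-)/2&(k=0).\end{cases}
\end{equation}
In particular, with the signals of both sides allowed on the right,
\begin{equation}\label{eq:bv}
\hat Z_1(0)=\cO(1)(\hat\ell,\hat I,\hat\jmath),\qquad \hat Z_3(0)=\cO(1)(\hat\ell,\hat I,\hat Z_4(0)).
\end{equation}

\begin{rem}[Physical interpretation]
The components $Z_1$ and $Z_2$ are the outgoing and the incoming sound, and $Z_3+Z_4$ is the heat mode. The signal $g$ is the sound emitted at the plate and $I$ is the sound returning to it. The signal $j$ is the rate at which the gas expands through its exchange of heat with the plate.
\end{rem}

We now invert the transform. Lemma~\ref{lem:high} and the Paley--Wiener theorem on $\Re s\ge1$ give a solution that vanishes for $t<0$. By \eqref{eq:data}, $\|\hat N(\cdot,s)\|_{L^2(y,y+1)}\lesssim\br y^{-1/2}$ for $\Re s\ge0$. Since $\int_0^\infty e^{-p|x-y|}\br y^{-1/2}dy\lesssim p^{-1/2}$, we obtain, for $|s|\le s_0$,
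\begin{equation}\label{eq:small-s}
|\hat Z|\lesssim|s|^{-1/4},\qquad|\hat g|+|\hat I|\lesssim1,\qquad|\hat\jmath|\lesssim|s|^{1/4},\qquad\text{and}\quad|\hat I|\lesssim s^{1/2}\ \text{ for }s>0.
\end{equation}
So the transform, restricted to any bounded $x$-interval, belongs to the Hardy space $H^2$ of the right half-plane. We may therefore invert it on the line $s=i\omega$.

Fix an even cutoff $\Pi\in C_c^\infty((-s_0,s_0))$ that equals $1$ near $0$. Split the solution into $U^{\rm low}$ and $U^{\rm high}$ by the multipliers $\Pi(\omega)$ and $1-\Pi(\omega)$. By Lemma~\ref{lem:high} and Plancherel's theorem, the solution operator for the high part is bounded with exponential weights in $x$ and with polynomial weights of every order in $t$. Thus data supported near $(x',t')$ produce a response that decreases rapidly in $|x-x'|+|t-t'|$. The weights $d_\zeta$ and $\psi_\zeta$ change by at most a fixed power of $C(1+|x-x'|+|t-t'|)$ between two such points. A partition of unity now gives
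\begin{equation}\label{eq:high}
\|U^{\rm high}\|_{x,t}\lesssim\Psi^2,\qquad |Y^{\rm high}(t)|\lesssim\Psi(0,t)^2\lesssim T^{-3/2}.
\end{equation}

In what follows, $Z_l$, $g$, $I$ and $j$ are the inverse Fourier transforms of $\Pi\hat Z_l$, $\Pi\hat g$, $\Pi\hat I$ and $\Pi\hat\jmath$. Likewise, $\cO(s^{n/2})f$ is the inverse transform of $\Pi\,\cO(s^{n/2})\hat f$.

\subsection{Pointwise estimates of the kernels}\label{sec:ker}
The next lemma converts the order of a multiplier into decay. It holds for any cutoff like $\Pi$. By inserting a second cutoff, we may therefore also apply it to the factors of a product one after the other.

\begin{lem}\label{lem:ker}
Let $n\ge-1$ and $x\ge0$, and let $K_{l,n}(x,t)$ be the inverse Fourier transform of $\Pi\,\cO(s^{n/2})e^{-\lambda_lx}$. For $t\ge0$,
\[
|K_{1,n}|\lesssim d_c^{-1-n/2},\qquad |K_{1,0}|\lesssim\br x^{1/4}d_c^{-3/2},\qquad |K_{2,n}|\lesssim d_0^{-2-n}.
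\]
For $t\le0$, the kernels decrease faster than any power of $1+x+|t|$.
\end{lem}

\begin{proof}
Suppose that $|(\omega\partial_\omega)^pf|\le C_p|\omega|^{n/2}$ for all $p$. Cut $f$ smoothly at $|\omega|=1/|t|$ and integrate by parts in the outer piece. This bounds the inverse transform of $f$ by $C|t|^{-1-n/2}$. It is also bounded by $\|f\|_1$.

For $f=\Pi\,\cO(s^{n/2})e^{-\lambda_2x}$ we have $|(\omega\partial_\omega)^pf|\lesssim|\omega|^{n/2}e^{-x\sqrt{|\omega|}/C}$. Hence $|K_{2,n}|\lesssim(1+t+x^2)^{-1-n/2}$.

For $f=\Pi\,\cO(s^{n/2})e^{-(\lambda_1-s/c)x}$ we have $|(\omega\partial_\omega)^pf|\lesssim|\omega|^{n/2}e^{-x\omega^2/C}$. Hence $|K_{1,n}|\lesssim L^{-1-n/2}$, where $L=\br x^{1/2}+|x-ct|$ is comparable to $d_c$.

For the second bound on $K_{1,0}$, write $\cO(1)$ as a constant plus $\cO(\sqrt s)$. The latter contributes $L^{-3/2}$. For the constant, $f$ is smooth, with $\|f\|_1\lesssim\br x^{-1/2}$ and $\|f''\|_1\lesssim\br x^{1/2}$. It contributes $\br x^{1/2}L^{-2}\le\br x^{1/4}L^{-3/2}$.

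Finally let $t\le0$. Where $\Pi=1$, deform the contour smoothly into $\Re s>0$ so that it avoids $0$. On the new contour, $|e^{st}|\le1$ and $\Re\lambda_l\ge1/C$. Repeated integration by parts along it proves the last claim.
\end{proof}

We adopt three conventions, all justified by Lemma~\ref{lem:ker} and the slow variation of the weights.
\begin{itemize}
\item A source in a convolution with these kernels need only be bounded in the mean over unit squares.
\item The part $t\le0$ of a kernel preserves the weight that bounds the source. Its contribution is always within the bound claimed, and we do not mention it again.
\item Each bound on a low-frequency function extends to $t<0$ as its value at $t=0$ times a rapidly decreasing function of $t$. In a further convolution, such a tail acts like a source at time zero.
\end{itemize}

Write $f*f'=\int_0^t\int_\R f(x-y,t-\sigma)f'(y,\sigma)\,dy\,d\sigma$. We call the parts $\sigma\le t/2$ and $\sigma\ge t/2$ \emph{early} and \emph{late}.

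\begin{lem}\label{lem:conv}
Let $\zeta,\zeta'\in\{0,c,-c\}$.
\begin{enumerate}[label=(\alph*)]
\item $d_\zeta^{-2}*d_\zeta^{-2}\lesssim d_\zeta^{-1}$.
\item If $\zeta\ne\zeta'$, then $d_\zeta^{-2}*d_{\zeta'}^{-2}\lesssim\psi_\zeta+\psi_{\zeta'}$, and the early part is $\lesssim\psi_\zeta$.
\item $d_\zeta^{-2}*\psi_0^2\lesssim\psi_\zeta$.
\item $d_\zeta^{-3}*d_{\zeta'}^{-2}\lessapprox T^{-1/2}(d_\zeta^{-1}+d_{\zeta'}^{-1})$, and the late part is $\lessapprox T^{-1/2}d_{\zeta'}^{-1}$.
\item At $x=0$, $d_0^{-3}*\Psi^2\lesssim T^{-5/4}$ and $d_0^{-4}*\Psi^2\lessapprox T^{-3/2}$.
\item For $x\ge0$,
\[
\int_0^t\frac{\br x^{1/4}\,d\sigma}{d_c(x,t-\sigma)^{3/2}\br\sigma^{5/4}}\lesssim d_c^{-1},\qquad
\int_0^t\frac{d\sigma}{d_0(x,t-\sigma)^{2}\br\sigma}\lesssim d_0^{-2}\log(1+T).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the semigroup property of the Poisson kernel,
\begin{equation}\label{eq:poisson}
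\int_\R \frac{dy}{d_\zeta(x-y,t-\sigma)^{2}\,d_{\zeta'}(y,\sigma)^{2}}\lesssim
\frac{\sqrt T}{\br{t-\sigma}^{1/2}\br\sigma^{1/2}}\bigl(\sqrt T+|x-\zeta t+(\zeta-\zeta')\sigma|\bigr)^{-2}.
\end{equation}
Integration in $\sigma$ gives (a).

Consider the early part of (b). The times $\sigma\le d_\zeta/(4c)$ contribute $\lesssim d_\zeta^{-3/2}\lesssim\psi_\zeta$. Larger times occur only if $|x|\lesssim T$, and they contribute $\lesssim d_\zeta^{-1/2}T^{-1/2}$. The late part is symmetric.

In (d), the kernel has an additional factor at most $\br{t-\sigma}^{-1/2}$. This settles the early part. In the late part, the same splitting in the variable $t-\sigma$ gives $d_{\zeta'}^{-2}\log(1+T)+T^{-1/2}d_{\zeta'}^{-1}$.

Since $\psi_0^2\lesssim d_0^{-2}$, (c) follows from (a) and (b) if $|x|\ge4cT$. Let $|x|\le4cT$. In the late part $\psi_0^2\lesssim T^{-3/2}$, which gives $T^{-1}$. The early part is covered by (b) unless $\zeta=0$. If $\zeta=0$, the region $|y|\le d_0(x,t)/2$ contributes $\lesssim d_0^{-2}\log^2(1+T)$. Elsewhere $\psi_0(y,\sigma)^2\lesssim\br\sigma^{-1}d_0(x,t)^{-1}$, which contributes $\lesssim T^{-1/2}d_0^{-1}\log(1+T)$. Both are $\lesssim\psi_0$.

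In (e), the early parts are $\lesssim T^{-1/2}\psi_0(0,t)$ and $\lesssim T^{-1}\psi_0(0,t)$ by (b) and (c), and $\psi_0(0,t)=T^{-3/4}$. The late parts are $\lessapprox T^{-3/2}$, by (d) for the source $d_c^{-2}$, and by $\psi_0^2\lesssim T^{-3/2}$ for the other.

In the first integral of (f), the kernel is $\lesssim d_c(x,t)^{-1}$ for $\sigma\le\epsilon d_c(x,t)$, with $\epsilon$ small. For larger $\sigma$, use $\br\sigma^{-5/4}\lesssim d_c^{-1}$ and the fact that the kernel has a bounded integral in time. For the second integral, split at $\sigma=t/2$.
\end{proof}

\subsection{Linear estimates and global existence}\label{sec:ex}

\begin{prop}\label{prop:lin}
Under \eqref{eq:data}, the solution of the linear problem satisfies $\|U\|_{x,t}\lesssim\Psi$. Moreover,
\begin{gather}
|I|\lesssim T^{-1},\qquad |j|\lesssim T^{-5/4},\qquad|\cO(\sqrt s)j|\lessapprox T^{-3/2},\label{eq:b1}\\
|Z_1|\lesssim d_c^{-1},\qquad|Z_2|\lesssim\psi_c,\qquad|Z_3|+|Z_4|\lesssim\psi_c+\psi_0,\label{eq:b2}\\
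|\cO(s)(Z_1,Z_2)|+|\cO(\sqrt s)(Z_3,Z_4)|\lessapprox\Psi_*,\label{eq:b3}\\
|u|+[S]\lessapprox d_c^{-1},\qquad [u_x]+[\vartheta_x]\lessapprox\Psi_*.\label{eq:b4}
\end{gather}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:ker} throughout, and (a)--(f) refer to Lemma~\ref{lem:conv}. The source is $\lesssim d_c^{-2}+\psi_0^2$. Note that $d_{-c}\geq d_c$ for $x\ge0$. The bounds \eqref{eq:b1} follow from \eqref{eq:Ij}, (b), (c) and (e).

When \eqref{eq:Z} is integrated, the source enters $Z_1$, $Z_2$ and $(Z_3,Z_4)$ through kernels bounded by $d_c^{-2}$, $d_{-c}^{-2}$ and $d_0^{-2}$, respectively. By (a)--(c), these terms obey \eqref{eq:b2}. There remain $e^{-\lambda_1x}\hat Z_1(0)$ and $e^{-\lambda_2x}\hat Z_3(0)$, which by \eqref{eq:bv} consist of four kinds of terms.
\begin{itemize}
\item $e^{-\lambda_1x}\cO(1)\hat I$ acts on $N$ with a kernel $\lesssim d_c(x+y,t-\sigma)^{-2}$. After the substitution $y\to-y$, (b) and (c) give the bound $\psi_c$.
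\item $e^{-\lambda_1x}\cO(1)(\hat\ell,\hat\jmath)$ contributes $\lesssim d_c^{-1}$, by \eqref{eq:b1} and (f).
\item $e^{-\lambda_2x}\cO(1)\hat Z_4(0)$ acts on $N$ with a kernel $\lesssim d_0(x+y,t-\sigma)^{-2}\le d_0(x-y,t-\sigma)^{-2}$, which was treated above.
\item $e^{-\lambda_2x}\cO(1)(\hat\ell,\hat I)$ contributes $\lesssim d_0^{-2}\log(1+T)\lesssim\psi_0$, by \eqref{eq:b1} and (f).
\end{itemize}
This proves \eqref{eq:b2}, also with an extra factor $\cO(1)$.

In \eqref{eq:b3}, each kernel $d_\zeta^{-2}$ is replaced by $d_\zeta^{-3}$, and (d) applies. The second kind of term now has the kernel $d_c^{-2}\lesssim\br x^{-1/2}\cdot\br x^{1/4}d_c^{-3/2}$, so it is $\lesssim\br x^{-1/2}d_c^{-1}\lesssim\Psi_*$. The fourth is $\lessapprox d_0^{-2}\le\Psi_*$.

Finally, the transformed equations give
\begin{gather*}
\hat\tau=\frac{\hat S+\hat\vartheta-\hat F}{1+\mu s},\qquad \hat u_x=s\hat\tau,\qquad\kappa\hat\vartheta_x=\hat q-\hat H,\\
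\hat\tau_x=\frac{s\hat u+\hat\vartheta_x-\hat F_x}{1+\mu s},\qquad \hat u_{xx}=s\hat\tau_x,\qquad\kappa\hat\vartheta_{xx}=s(c_v\hat\vartheta+\hat J)+\hat u_x-\hat H_x.
\end{gather*}
The multipliers of $\hat N$, $\hat F_x$ and $\hat H_x$ here are holomorphic in $s$, so their kernels decrease rapidly and contribute $\lesssim\Psi^2$. All other terms are $\cO(1)\hat Z$. With \eqref{eq:high} and \eqref{eq:b2}, this gives $\|U\|_{x,t}\lesssim\Psi$. With \eqref{eq:modes} and \eqref{eq:b3}, it also gives \eqref{eq:b4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}, except for the bound on $Y$]
Consider the functions $\tilde U$ with zero initial data and $\sup\Psi^{-1}\|\tilde U\|_{x,t}\le C_0\delta$. Map $\tilde U$ to the solution of the linear problem with the sources $N(\bar U+\tilde U)+\bar N$ and $\ell$. By \eqref{eq:Lip} and Proposition~\ref{prop:lin}, this is a contraction of that set if $C_0$ is large and $\delta$ is small. The fixed point gives a strong solution with $|U|\lesssim\|U\|_{x,t}\lesssim\delta\Psi$.

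Uniqueness follows from the usual $L^2$ estimate for the difference of two strong solutions. Its Gronwall factor is $C(1+\|(u_x,\theta_x)\|_\infty^2)$, summed over both solutions, and is locally integrable in time.
\end{proof}

From now on, $N$ is the source of this solution. The bounds \eqref{eq:high}--\eqref{eq:b4} on the solution hold with a factor $\delta$.

\subsection{The signals that reach the plate}\label{sec:sig}
The bound $|I|\lesssim\delta T^{-1}$ is too weak for \eqref{eq:feedback}. To improve it we extract the leading part of $N$.

Let $\varphi(x,t)$ be a smooth cutoff with $|\nabla\varphi|\lesssim T^{-1}$, supported in $\Omega$ and equal to $1$ on $\Omega_0$, where
\[
\Omega=\{t\ge1,\ ct/4\le x\le4ct\},\qquad \Omega_0=\{t\ge2,\ ct/2\le x\le2ct\}.
\]
Define
\[
Q=\varphi u^2,\qquad N_0=(-1,-c,\tfrac12),\qquad R=N-N_0Q.
\]
Since $u_t=S_x$, the function $Q$ satisfies
\begin{equation}\label{eq:Q}
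Q_t+cQ_x=\tilde R_x+\Sigma,
\end{equation}
where
\[
\tilde R=2\varphi u(S+cu),\qquad \Sigma=(\varphi_t+c\varphi_x)u^2-2(\varphi u)_x(S+cu).
\]
The deviation from a pure outgoing sound wave is measured by
\[
w=|S+cu|+|S+c_p\vartheta|+|u_x|+|\vartheta_x|.
\]
By \eqref{eq:modes}, \eqref{eq:high}, \eqref{eq:b3} and \eqref{eq:b4},
\begin{equation}\label{eq:w}
[w]\lessapprox[Z_2]+[Z_3+Z_4]+\delta\Psi_*,\qquad |u-Z_1|\lessapprox|Z_2|+\delta\Psi_*.
\end{equation}

\begin{lem}\label{lem:R}
On $\Omega$ we have $|u-Z_1|\lessapprox\delta T^{-1}$. In the mean over unit squares, the bounds
\begin{equation}\label{eq:R}
|R|+|\tilde R|\lessapprox\delta\bigl((T+x)^{-1}\psi_0+1_\Omega T^{-a}d_c^{-1}\bigr),\qquad
|\Sigma|\lessapprox\delta\,1_\Omega T^{-a-1/2}d_c^{-1}
\end{equation}
hold with $a=1$. (A square is counted in $\Omega$ if it meets $\Omega$.)
\end{lem}

\begin{proof}
\emph{Step 1: if $a\le1$ and $[w]\lessapprox\delta T^{-a}$ on $\Omega$, then \eqref{eq:R} holds.} The term $\bar N$ satisfies the bound. Outside $\Omega_0$ we have $d_c\gtrsim T+x$, and hence $\Psi\lesssim\psi_0$. Each term of \eqref{eq:N} is $O(|U|)$ times one of $S$, $u$, $u_x$, $\vartheta_x$. So \eqref{eq:b4} gives the bound on $R$ there.

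On $\Omega$ we have $\Psi\lesssim d_c^{-1}$ and $\Psi_*\lesssim T^{-1/2}d_c^{-1}$. From $\tau=S+\vartheta-\mu u_x-F$ we get $\tau+u/c=O(w+|F|)$. Therefore
\[
N(U)-N_0u^2=O\bigl(|U|(w+|F|)\bigr),\qquad [F]\lesssim\delta T^{-1}.
\]
This bounds $R$ on $\Omega_0$. The bounds on $\tilde R$ and $\Sigma$ follow from their definitions, \eqref{eq:b4} and the Cauchy--Schwarz inequality.

By \eqref{eq:w} and \eqref{eq:b2}, Step 1 applies with $a=3/4$. In view of \eqref{eq:w}, the lemma will follow once we show that
\begin{equation}\label{eq:goal}
|Z_2|+|Z_3+Z_4|\lessapprox\delta T^{-1}\qquad\text{when $x$ is comparable to $T$.}
\end{equation}

\emph{Step 2: cancellation.} For $l=2,3,4$, write \eqref{eq:Z} as $(\partial_x-\lambda)\hat Z_l=\mathsf m_l\hat N$, with $\lambda=\lambda_1,-\lambda_2,\lambda_2$, respectively. Put $G=\tilde R-cQ$. Then \eqref{eq:Q} reads
\[
(s+c\lambda)\hat Q=(\partial_x-\lambda)\hat G+\lambda\hat{\tilde R}+\hat\Sigma.
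\]
With $p_l=\mathsf m_lN_0/(s+c\lambda)$, we obtain
\begin{equation}\label{eq:cancel}
(\partial_x-\lambda)(\hat Z_l-p_l\hat G)=\mathsf m_l\hat R+p_l\lambda\hat{\tilde R}+p_l\hat\Sigma.
\end{equation}
Here $p_2=\cO(1)$. The multipliers $p_3$ and $p_4$ are $\cO(s^{-1/2})$. Their leading terms are opposite, because those of $\mathsf m_3$ and $\mathsf m_4$ agree. Hence $p_3+p_4=\cO(1)$.

Integrate \eqref{eq:cancel}, noting that $G=0$ near $x=0$. We find that $|Z_2|+|Z_3+Z_4|$ is bounded by terms $|\cO(1)G|$, the contribution of $e^{-\lambda_2x}\hat Z_3(0)$, and a constant times
\begin{equation}\label{eq:rest}
\sum_{\zeta\in\{0,-c\}}\Bigl(d_\zeta^{-2}*(|R|+|\tilde R|)+d_\zeta^{-1}*|\Sigma|\Bigr).
\end{equation}

\emph{Step 3: proof of \eqref{eq:goal}.} We omit the factor $\delta$. The function $G$ is supported in $\Omega$. So at all times it is $\lesssim\br x^{-1}$ in $L^2_tH^1_x$ on unit squares. The kernel of $\cO(1)$ is $\lesssim\br t^{-3/2}$, and thus $|\cO(1)G|\lesssim T^{-1}$. By the proof of Proposition~\ref{prop:lin}, the boundary term is
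\[
\lesssim x^{-2}\Bigl(\log(1+T)+\int_0^t\!\!\int_0^\infty\Psi^2\,dy\,d\sigma\Bigr)\lesssim T^{-3/2}.
\]

In \eqref{eq:rest} we use \eqref{eq:R} with $a=3/4$. Since $|R|+|\tilde R|\lesssim\Psi^2$ in the mean, the early part of the first convolution is $\lesssim\psi_\zeta\lesssim T^{-1}$, by Lemma~\ref{lem:conv}(b) and (c). In the late part, the first term of \eqref{eq:R} is $\lessapprox T^{-3/2}$ and contributes $\lessapprox T^{-1}$.

For the second term, put $\xi=x-y-\zeta(t-\sigma)$, so that $|\xi|\lesssim T$. The kernel is at most $\br{t-\sigma}^{-1/2}\br\xi^{-1}$. As $\zeta\neq c$, we have $\int_{t/2}^td_c(y,\sigma)^{-2}d\sigma\lesssim T^{-1/2}$ along each line $\xi=\text{const}$. The Cauchy--Schwarz inequality in $\sigma$ bounds the contribution by $T^{-3/4}T^{-1/4}$, up to logarithms.

In the convolution with $\Sigma$, let $\epsilon>0$ be small. For $\sigma\le\epsilon T$ we have $y\le x/2$, so the kernel is $\lesssim T^{-1}$; and $\Sigma$ is integrable over $\Omega$. For $\sigma\geq\epsilon T$ the integrand is $\lessapprox T^{-5/4}\br\xi^{-1}\br{y-c\sigma}^{-1}$. Taking $\xi$ and $y-c\sigma$ as coordinates, we find that its integral is $\lessapprox T^{-5/4}$.
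\end{proof}

We can now show that the returning sound is negligible and identify the thermal signal. Let
\[
W(y,t)=-\partial_y\Bigl(\frac{y}{2\sqrt{\pi\chi}\,t^{3/2}}\,e^{-y^2/(4\chi t)}\Bigr),\qquad E(y)=\int_0^\infty Q(y,t)\,dt.
\]
The Laplace transform of $W(y,\cdot)$ is $\sqrt{s/\chi}\,e^{-y\sqrt{s/\chi}}$, and $E(y)\lesssim\delta^2\br y^{-1/2}$.

\begin{prop}\label{prop:signals}
We have $|I|\lessapprox\delta T^{-3/2}$ and, for $t\ge1$,
\begin{equation}\label{eq:jE}
\Bigl|j(t)-\frac c{c_p}\int_0^\infty W(y,t)E(y)\,dy\Bigr|\lessapprox\delta T^{-3/2}.
\end{equation}
The relations \eqref{eq:feedback} hold for the functions $Y$, $g_\pm$, $j_\pm$ with errors $\lessapprox\delta T^{-3/2}$. Furthermore,
\[
|Y|+|g_\pm|\lesssim\delta T^{-5/4},\qquad\int_\R g_\pm\,dt=M_\pm.
\]
\end{prop}

\begin{proof}
We omit the factor $\delta$ and use \eqref{eq:R} with $a=1$. By \eqref{eq:cancel} with $l=2$ and Lemma~\ref{lem:ker},
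\[
|I(t)|\lesssim\int_0^t\!\!\int_0^\infty\Bigl(\frac{|R|+|\tilde R|}{L^{2}}+\frac{\br y^{1/4}|\Sigma|}{L^{3/2}}\Bigr)dy\,d\sigma+T^{-3/2},\qquad L=\br y^{1/2}+|y-c(t-\sigma)|.
\]
Where $y+\sigma\le\epsilon T$, we have $L\gtrsim T$. The integrals of $|R|+|\tilde R|$ and of $\br y^{1/4}|\Sigma|$ over this region are $\lessapprox1$. So it contributes $\lessapprox T^{-3/2}$.

Let $y+\sigma\ge\epsilon T$. The first term of \eqref{eq:R} is then $\lessapprox(T+y)^{-3/2}\br y^{-1/2}$, and $\int L^{-2}d\sigma\lesssim\br y^{-1/2}$. Its contribution is $\lessapprox T^{-3/2}$. The other terms live on $\Omega$, where $y$ and $\sigma$ are now comparable to $T$. There the integrand is
\[
\lessapprox T^{-3/2}\br{y-c(t-\sigma)}^{-1}\br{y-c\sigma}^{-1},
\]
and its integral is $\lessapprox T^{-3/2}$. This proves the bound on $I$.

Next, \eqref{eq:Ij} gives
\[
\hat\jmath=\int_0^\infty e^{-\lambda_2y}\Bigl(\frac c{c_p}\sqrt{s/\chi}\;\hat Q+\cO(\sqrt s)\hat R+\cO(s)\hat Q\Bigr)dy.
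\]
The last term contributes $\lessapprox T^{-3/2}$ by Lemma~\ref{lem:conv}(e). So does the middle one, whose kernel is $\lesssim d_0^{-3}$: use $\int|R|\,dy\lessapprox\br\sigma^{-1}$ in the early part, and $|R|\lessapprox T^{-3/2}$ in the late part.

In the first term only $y\geq c/4$ occurs. On the whole imaginary axis, the difference
\[
f=\sqrt{s/\chi}\,\bigl(\Pi e^{-\lambda_2y}-e^{-y\sqrt{s/\chi}}\bigr)
\]
satisfies $|(\omega\partial_\omega)^pf|\lesssim|\omega|e^{-y\sqrt{|\omega|}/C}$. As in Lemma~\ref{lem:ker}, its kernel is $\lesssim d_0^{-4}$. By Lemma~\ref{lem:conv}(e), we may thus replace the kernel of the first term by $(c/c_p)W(y,t-\sigma)$.

It remains to replace $W(y,t-\sigma)$ by $W(y,t)$. On the support of $Q$, $\sigma$ is comparable to $y$. For $\sigma\le t/2$, the error is
\[
\lesssim\int_0^\infty(t+y^2)^{-5/2}\,yE(y)\,dy\lesssim t^{-7/4}.
\]
For $\sigma\ge t/2$ both kernels are $\lesssim y^{-3}$, and the error is $\lesssim t^{-5/2}$. This proves \eqref{eq:jE}.

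The kernel of $\cO(1)$ is $\lesssim\br t^{-3/2}$. Together with \eqref{eq:b1} and \eqref{eq:high}, this bounds the errors in \eqref{eq:feedback}, and then $Y$ and $g_\pm$.

In particular $g\in L^1(\R)$, so $\hat g(i\omega)$ has the limit $\int g\,dt$ as $\omega\to0$. By \eqref{eq:small-s}, $\hat g$ is bounded and holomorphic in a half-disc. Hence it has the same limit as $s\downarrow0$ along the real axis, where $\hat I$ and $\hat\jmath$ tend to zero. By \eqref{eq:g} and \eqref{eq:plate}, the limit of $\hat g_\pm$ is
\[
\hat\ell_\pm(0)\quad(k>0),\qquad \frac{\hat\ell_+(0)+\hat\ell_-(0)}2\pm\frac{\hat\ell_0(0)}{2c}\quad(k=0).
\]
By \eqref{eq:ellint}, this equals $M_\pm$.
\end{proof}

The bound on $Y$ completes the proof of Theorem~\ref{thm:1}.

\subsection{The energy of the outgoing wave}\label{sec:bur}
To close the system we must express $E$ in terms of $g$. In this section, $\|\cdot\|_p$ is the norm of $L^p(\R)$ in the \emph{time} variable. Let $\cU$ solve
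\[
\cU_x+\frac1c\,\cU_t=\nu\,\cU_{tt}+\beta(\cU^2)_t\quad(x>0,\ t\in\R),\qquad \cU(0,\cdot)=g.
\]
With $\sigma=t-x/c$, the Cole--Hopf transformation gives
\begin{equation}\label{eq:CH}
\cU=\frac\nu\beta\,\partial_\sigma\log\Phi,\qquad\Phi_x=\nu\Phi_{\sigma\sigma},\qquad\Phi(0,\sigma)=\exp\Bigl(\frac\beta\nu\int_{-\infty}^\sigma g\Bigr).
\end{equation}
Since $\|g\|_1+\|g\|_\infty\lesssim\delta$, we have $\|\cU(x)\|_2\lesssim\delta\br x^{-1/4}$. By \eqref{eq:b2}, $Z_1$ obeys the same bound.

\begin{lem}\label{lem:burgers}
If $\delta_0$ is small, then $\bigl|E(x)-\|\cU(x)\|_2^2\bigr|\lesssim x^{-3/4}$ for $x>0$.
\end{lem}

\begin{proof}
Inserting $N=N_0Q+R$ into the first equation of \eqref{eq:Z}, we get
\[
\hat Z_1(x)=e^{-\lambda_1x}\hat g+\int_0^xe^{-\lambda_1(x-y)}\bigl((\beta s+\cO(s^2))\hat Q+\cO(s)\hat R\bigr)dy.
\]
We multiply by $\Pi$ and compare with Duhamel's formula for $\cU$, whose linear part has the symbol $e^{-\lambda_*x}$, $\lambda_*=s/c-\nu s^2$. We use Plancherel's theorem and $|\hat f|\le\|f\|_1$.

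On the support of $\Pi$, $|e^{-\lambda_1x}-e^{-\lambda_*x}|\lesssim|\omega|e^{-x\omega^2/C}$. So replacing $\lambda_1$ by $\lambda_*$ in the first term costs $\lesssim\br x^{-3/4}$ in $L^2$.

By Lemma~\ref{lem:R}, $\|R(y)\|_1\lessapprox\br y^{-1}$ in the mean over unit intervals. The symbol of the $R$-term has $L^2$ norm $\lesssim\br{x-y}^{-3/4}$. This term is therefore $\lessapprox\br x^{-3/4}$.

The difference $\Pi e^{-\lambda_1x}(\beta s+\cO(s^2))-\beta se^{-\lambda_*x}$ has $L^2$ norm $\lesssim x^{-3/4}\br x^{-1/2}$, and $\|Q(y)\|_1\lesssim\br y^{-1/2}$. So changing the symbol of the $Q$-term costs $\lesssim\br x^{-1/2}$.

Finally, $|Q-Z_1^2|\lessapprox T^{-1}d_c^{-1}$ on $\Omega_0$, by Lemma~\ref{lem:R}. Elsewhere $|Q|+Z_1^2\lessapprox(T+x)^{-2}$, with a rapidly decreasing tail for $t<0$. Hence
\begin{equation}\label{eq:QZ}
\|(Q-Z_1^2)(y)\|_1\lessapprox\br y^{-1},
\end{equation}
and replacing $Q$ by $Z_1^2$ costs $\lessapprox\br x^{-3/4}$.

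Thus $e(x)=\|(Z_1-\cU)(x)\|_2$ is bounded and satisfies
\[
e(x)\le Cx^{-1/2}+C\delta\int_0^x(x-y)^{-3/4}y^{-1/4}e(y)\,dy.
\]
Since $\int_0^x(x-y)^{-3/4}y^{-3/4}dy=Cx^{-1/2}$, we can absorb the last term in $\sup_{y\le x}y^{1/2}e(y)$ when $\delta$ is small. Hence $e(x)\lesssim x^{-1/2}$. With \eqref{eq:QZ}, this proves the lemma.
\end{proof}

The next lemma shows how the tail of $g$ affects the energy.

\begin{lem}\label{lem:CH}
Let $r=(\beta/\nu)\int g\,dt$ and $n\geq1$. Suppose that
\begin{equation}\label{eq:gn}
g(t)=\sum_{l=1}^{n-1}g_l\,t^{-1-\alpha_l}+O(t^{-1-\alpha_n})\qquad(t\to\infty).
\end{equation}
Then, for $x>0$,
\[
\|\cU(x)\|_2^2=\frac{\nu^2}{\beta^2}\,\mathcal E(r)(\nu x)^{-2\alpha_1}-\frac\nu\beta\sum_{l=1}^{n-1}\frac{g_l}{\alpha_l}\,\mathcal D_{\alpha_l}(r)(\nu x)^{-2\alpha_{l+1}}+O(x^{-2\alpha_{n+1}}).
\]
\end{lem}

\begin{proof}
The claim is trivial for bounded $x$, so let $x$ be large. The function $g$ is bounded and decreases rapidly at $-\infty$. Since $\alpha_n<1/3<2\alpha_1$, Taylor expansion of the exponential in \eqref{eq:CH} gives
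\[
\Phi(0,\sigma)=1+1_{\{\sigma>0\}}\Bigl(e^r-1-\frac{\beta e^r}\nu\sum_{l=1}^{n-1}\frac{g_l}{\alpha_l}\sigma^{-\alpha_l}\Bigr)+f(\sigma),
\]
where $|f(\sigma)|+|\sigma f'(\sigma)|\lesssim|\sigma|^{-\alpha_n}$ for all $\sigma\ne0$.

Put $\epsilon=(\nu x)^{-1/2}$ and $z=\epsilon\sigma$. Let $\mathcal X$ be the space of functions of $z$ with the norm $\|\phi\|_{L^\infty}+\|\phi'\|_{L^2}$. A smooth cutoff at $|z|=1$ splits $\epsilon^{-\alpha_n}f(z/\epsilon)$ into a part bounded in $L^1$ and a part bounded in $\mathcal X$, uniformly in $\epsilon$. The heat flow at time one maps both boundedly into $\mathcal X$. Therefore
\[
\Phi(x,z/\epsilon)=\Phi_r(z)-\frac{\beta e^r}\nu\sum_{l=1}^{n-1}\frac{g_l}{\alpha_l}\,\epsilon^{\alpha_l}P_{\alpha_l}(z)+O_{\mathcal X}(\epsilon^{\alpha_n}).
\]

Now $\|\cU(x)\|_2^2=(\nu/\beta)^2\epsilon\,\mathcal F(\Phi(x,\cdot/\epsilon))$, where $\mathcal F(\phi)=\int(\phi'/\phi)^2dz$. Since $\inf\Phi_r>0$, the functional $\mathcal F$ is smooth near $\Phi_r$ in $\mathcal X$. We have $\mathcal F(\Phi_r)=\mathcal E(r)$, and an integration by parts shows that its derivative in the direction $e^rP_\alpha$ is $\mathcal D_\alpha(r)$. The quadratic remainder is $O(\epsilon^{2\alpha_1})=O(\epsilon^{\alpha_n})$. The lemma follows, because $\epsilon^{1+\alpha_l}=(\nu x)^{-2\alpha_{l+1}}$.
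\end{proof}

\subsection{Proofs of the asymptotic formulas}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $0<\alpha<1/2$, scaling gives $\int_0^\infty|W(y,t)|y^{-2\alpha}dy=C_\alpha t^{-1-\alpha}$. An integration by parts gives
\begin{equation}\label{eq:Wint}
\int_0^\infty W(y,t)y^{-2\alpha}dy=-\frac{\alpha}{\sqrt{\pi\chi}\,t^{3/2}}\int_0^\infty y^{-2\alpha}e^{-y^2/(4\chi t)}dy=-\frac{\alpha\,\Gamma(\frac12-\alpha)}{\sqrt\pi\,(4\chi)^\alpha}\,t^{-1-\alpha}.
\end{equation}
Since $c^2/c_p=\gamma-1$, \eqref{eq:jE} and Lemma~\ref{lem:burgers} imply
\begin{equation}\label{eq:closed}
-c\,j_\pm(t)=-(\gamma-1)\int_0^\infty W(y,t)\,\|\cU_\pm(y)\|_2^2\,dy+O(t^{-11/8}).
\end{equation}
Note that $11/8>4/3>1+\alpha_n$ for all $n$.

We show by induction on $n$ that $g_\pm$ satisfies \eqref{eq:gn} with $g_l=-\tilde A_l^\pm/c$. For $n=1$ this is the bound of Proposition~\ref{prop:signals}, which also gives $r=r_\pm$. Assume the claim for $n$. Insert Lemma~\ref{lem:CH} into \eqref{eq:closed}, and use \eqref{eq:Wint} and \eqref{eq:A}. The result is
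\[
-c\,j_\pm(t)=\sum_{l=1}^nA_l^\pm\,t^{-1-\alpha_l}+O(t^{-1-\alpha_{n+1}}).
\]
By Proposition~\ref{prop:signals}, the second relation in \eqref{eq:feedback} now gives the claim for $n+1$. The first relation gives the expansion of $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
The functions $\mathcal E$ and $\mathcal D_\alpha$ are smooth, and $|r_\pm|\lesssim\delta$. Since $\Phi_{-r}(z)=e^{-r}\Phi_r(-z)$, the function $\mathcal E$ is even. From $\log\Phi_r=rP_0+O(r^2)$ we obtain $\mathcal D_\alpha(0)=0$ and
\[
\mathcal E(r)=\frac{r^2}{\sqrt{8\pi}}+O(r^4),\qquad
\mathcal D_\alpha'(0)=-2\int_\R P_0''P_\alpha\,dz=\frac1{2\sqrt{8\pi}}\int_0^\infty y^{1-\alpha}e^{-y^2/8}dy>0.
\]
Since $\mathcal E'(r)=2r(8\pi)^{-1/2}(1+O(r^2))$, we have
\[
\mathcal E(r_+)-\mathcal E(r_-)=(8\pi)^{-1/2}(r_+^2-r_-^2)(1+O(\delta^2)).
\]
This proves (i).

In case (ii), $\tilde A_1^\pm=A_1^\pm=a_*M_+^2(1+O(\delta^2))$ does not depend on the sign. The first term of the expansion vanishes, and
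\[
A_2^+-A_2^-=\frac{4\nu\Lambda_2}{c\beta}\bigl(\mathcal D_{1/4}(r_+)-\mathcal D_{1/4}(-r_+)\bigr)A_1^+=b_*M_+^3(1+O(\delta^2)).
\]
In case (iii), $A_n^+=A_n^-$ for all $n$, and $\alpha_n\to1/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Here $M_\pm=\mp h_0$, so \eqref{eq:final} is Corollary~\ref{cor:1}(ii).

For \eqref{eq:transient}, note that $\bar U=0$ and $\bar N=0$. Hence $N$, $R$, $\tilde R$ and $\Sigma$ are quadratic in the solution, and their bounds hold with the factor $h_0^2$ in place of $\delta$. The same is then true of $I$, of $j$, and of the part of $Y^{\rm high}$ produced by $N$. Altogether, $N$ contributes $O(h_0^2T^{-5/4})$ to $Y$.

The part of $Y^{\rm high}$ produced by $\ell$ is $h_0$ times a rapidly decreasing function. For the low part, $\hat\ell/h_0$ is a fixed entire function, with $\hat\ell_\pm(0)=\mp h_0$. By \eqref{eq:plate}, $\ell$ contributes
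\[
(1+\cO(s))\bigl(\hat\ell_0-c\,\mathsf z\,(\hat\ell_+-\hat\ell_-)\bigr)=h_0\bigl(\text{const}-2(\gamma-1)\sqrt{\chi s}+\cO(s)\bigr)
\]
to $\hat Y$. For $t\geq1$, the kernel of $\Pi$ decreases rapidly. The kernel of $\Pi\sqrt s$ equals $-t^{-3/2}/(2\sqrt\pi)$ up to a rapidly decreasing function. The kernel of $\Pi\,\cO(s)$ is $O(t^{-2})$ by Lemma~\ref{lem:ker}. This proves \eqref{eq:transient}.
\end{proof}

\subsection{Concluding remarks}
Our results concern small solutions of the fluid equations with an isothermal plate. An insulated plate absorbs no heat, so the mechanism above does not apply to it. We have not determined the behavior beyond the exponent $-4/3$, and we make no claim about the kinetic equations. Corollary~\ref{cor:2} does suggest that the law $t^{-3/2}$ is an intermediate regime for the nonlinear BGK and Boltzmann equations as well.

\end{document}
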